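# Stability of Riemann wave patterns for the Navier–Stokes–Fourier system: weak shocks, arbitrarily strong contact and rarefaction waves, and large perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the one-dimensional viscous heat-conducting ideal gas, we prove asymptotic stability of every non-vacuum Riemann wave pattern whose shocks are weak. The contact wave and the rarefactions may have any strength, and the perturbation may have any prescribed $H^1$ size. The shock strengths must be small, and the initial pattern sufficiently spread out, in terms of that size. For pure rarefactions and conductivities $\kappa(\theta)\le C\theta$, we prove convergence for all finite $H^1$ perturbations, with no smallness or spreading condition.

## 1. Introduction

We study
$$
v_t=u_x,\qquad u_t+p_x=\Big(\frac{\mu u_x}{v}\Big)_x,\qquad c_v\theta_t+pu_x=\Big(\frac{\kappa\theta_x}{v}\Big)_x+\frac{\mu u_x^2}{v},\qquad x\in\mathbb R. \tag{1.1}
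$$
Here $p=R\theta/v$, $\gamma>1$, $c_v=R/(\gamma-1)$ and $c_p=\gamma c_v$. The entropy is $s=c_v\log\theta+R\log v$. We assume
$$
\mu=\mu_0\theta^\alpha\ \ (\mu_0>0),\qquad 0<\kappa=\kappa(\theta)\in C^\infty(0,\infty),\qquad \inf_{\theta\ge1}\kappa>0. \tag{1.2}
$$
This includes constant coefficients and $\kappa=\kappa_0\theta^\beta$ for every $\beta\ge0$.

Solutions with different limits at $\pm\infty$ are expected to approach the viscous version of the Riemann solution of the Euler equations.

### 1.1 Previous results

* **Weak waves, small perturbations.** Huang, Li and Matsumura [2] treated a contact wave with two rarefactions. Kang, Vasseur and Wang [3] treated rarefaction–contact–shock, and [4] treats shock–contact–shock.
* **Strong rarefactions.** Nishihara, Yang and Zhao [5] proved stability of sufficiently spread strong rarefactions, with large perturbations allowed when $\gamma$ is close to 1. Recent work on the inflow problem [6] and on capillary fluids [7] combines a strong rarefaction with a contact wave and a shock. There the contact wave, the shock and the perturbation are small.
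* **Large perturbations without shocks.** Huang and Wang [8] treated weak contact and rarefaction waves; see [9, 10] for refinements. Wang and Zhang [1] allowed $\mu=\mu_0\theta^\alpha$ with small $\alpha$, and $\kappa=\kappa_0\theta^\beta$.
* **A single contact wave.** Large strength is considered in [11] for partly small perturbations. Hong treated a class of large perturbations of a wide profile; see the account in [10].
* **Large perturbations with shocks.** Zhang and Zhao [12] recently settled the case of one weak shock for the *isentropic* system. They note that earlier results for (1.1) require $L^2$ smallness, and announce the non-isentropic composite case as forthcoming work.

### 1.2 Results

Consider a Riemann solution without vacuum, with constant states $A_0,A_1,A_2,A_3$ from left to right. Its $i$-th wave joins $A_{i-1}$ to $A_i$. We define its viscous version $W_i=(V_i,U_i,\Theta_i)$ as follows; a trivial wave is constant.

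*Contact wave.* Let $p_*,u_*$ be the common pressure and velocity of $A_1$ and $A_2$. Let $\Theta_2=\vartheta=\hat\vartheta(x/\sqrt t)$ be the monotone self-similar solution [14], joining their temperatures, of
$$
c_p\vartheta_t=\Big(\frac{p_*\kappa(\vartheta)\vartheta_x}{R\vartheta}\Big)_x .
$$
Put $V_2=R\vartheta/p_*$ and $U_2=u_*+\kappa(\vartheta)\vartheta_x/(c_p\vartheta)$.

*Rarefaction.* $W_i$ is the point of the rarefaction curve with characteristic speed $w$, where $w_t+ww_x=0$. The datum $w_0=w(\cdot,0)$ joins the two end speeds, and $w_0'$ is a multiple of a fixed smooth, nonnegative, unimodal function supported in $[-1,1]$. This wave differs from the centered fan by $O(1/t)$ uniformly.

*Shock.* $W_i$ is the travelling wave of (1.1) with speed $\sigma_i$, evaluated at $x-\sigma_it-X_i(t)$. It is centered where its velocity is the mean of the end velocities. Its strength $\delta_i>0$ is the drop in $u$.

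Let $\delta$ be the sum of the **shock** strengths, with $\delta=0$ if there is no shock. Put
$$
\bar W=(V,U,\Theta)=W_1+W_2+W_3-A_1-A_2,\qquad W=(\phi,\psi,\zeta)=(v,u,\theta)-\bar W .
$$
We prescribe data at a time $t=\tau\ge1$, with $X_i(\tau)=0$. Since (1.1) is autonomous, $\tau$ only measures how far the initial pattern has spread.

A *strong solution* on $[\tau,T]$ has $W\in C([\tau,T];H^1)$, $(\psi,\zeta)\in L^2(\tau,T;H^2)$, and $v,\theta$ bounded away from zero.

**Theorem 1.** *Fix $R,\gamma,\mu_0,\kappa$, a compact set $\mathcal K\subset(0,\infty)\times\mathbb R\times(0,\infty)$, and $N\ge1$. There are $\varepsilon_0,C_0>0$ with the following property. Suppose $A_0,\dots,A_3\in\mathcal K$ and*
$$
\varepsilon:=\delta+|\alpha|+\tau^{-1}\le\varepsilon_0,\qquad \|W(\tau)\|_{H^1}\le N,\qquad v(\cdot,\tau),\ \theta(\cdot,\tau)\ge N^{-1}.
$$
*Then (1.1) has a unique global strong solution, and there are $C^1$ shifts $X_i$, such that $C_0^{-1}\le v,\theta\le C_0$ and*
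$$
\sup_{t\ge\tau}\|W\|_{H^1}^2+\int_\tau^\infty\|(W_x,\psi_{xx},\zeta_{xx})\|_{L^2}^2\,dt\le C_0 .
$$
*Moreover $\|W(t)\|_{L^\infty}\to0$ and $\dot X_i(t)\to0$ as $t\to\infty$.*

**Corollary 2.** *The convergence holds with $\tau=1$ for a single weak shock, and more generally for any pattern, provided $|\alpha|$ and the total strength of all waves are small in terms of $N$ and the fixed data.*

**Theorem 3.** *Assume (1.2), $\alpha=0$ and $\sup_{\theta>0}\kappa(\theta)/\theta<\infty$. Suppose the Riemann solution consists only of rarefactions, of any strengths. Take any initial datum whose derivative is in $L^2$, whose differences from the end states are in $L^2(\mathbb R_\pm)$, and for which $\inf v,\inf\theta>0$. Then the solution is global and converges uniformly to the Riemann solution.*

To our knowledge, Theorem 1 is new even for constant coefficients in two respects. It treats shocks of (1.1) under perturbations that are large in $L^2$. It also treats a contact wave of arbitrary strength, under general $H^1$ perturbations and inside composite patterns.

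Theorem 3 covers $\kappa=\kappa_0\theta$. It also covers conductivities that are constant above an arbitrarily low temperature and vanish linearly at zero.

We do not treat strong shocks. Outside the setting of Theorem 3, strong waves require $\tau$ to be large in terms of $N$.

### 1.3 Method

We use the key idea of Wang and Zhang [1]. One assumes a large a priori bound $M$ and arranges that every $M$-dependent term carries a small factor. Bounds independent of $M$ then follow from a localized representation of $v$ [15, 16], whose exponential decay absorbs the error caused by the variable viscosity.

In [1] the small factors are $\alpha$ and the total wave strength. For a strong contact wave we need a new weighted estimate (Section 3), in which the small factor is a power of $1/\tau$. Its acoustic part adapts a multiplier from [2]. Its entropy part uses an antiderivative with a Hardy weight.

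For shocks we use $a$-contraction with shifts [13, 3] and the splitting of times in [12].

## 2. Set-up

We write $\|\cdot\|$ for the $L^2(\mathbb R)$ norm, $\iint$ for integration over $\mathbb R\times(\tau,T)$, and $\Phi(z)=z-1-\log z$. Sums over $i$ run over the shocks.

Constants $c,C$ depend only on the data fixed in Theorem 1. Constants $C_M$ and $O_M(\cdot)$ may also depend on the bound $M$ below. We write $o(1)$ for a quantity bounded by $C_M\varepsilon^{1/16}$. Nothing depends on $T$.

### 2.1 Shock profiles and shifts

For a shock with left state $(v_l,u_l,\theta_l)$, left pressure $p_l$ and speed $\sigma$, we have $\sigma^2=\gamma p_l/v_l+O(\delta_i)$. Put
$$
k=\frac{p_l}{c_v\sigma},\qquad g=g_i=\frac{\gamma+1}{2v_l},\qquad \nu=\frac{\mu(\theta_l)}{v_l}+\frac{\kappa(\theta_l)k^2}{v_l\theta_l}.
$$

**Lemma 2.1.** *For small $\delta_i$ the profile exists, $\omega_i:=-U_i'$ is positive, and*
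$$
\omega_i=\big(g/\nu+O(\delta_i)\big)(u_l-U_i)(U_i-u_l+\delta_i),
$$
$$
V_i'=-U_i'/\sigma,\qquad \Theta_i'=(k+O(\delta_i))U_i',\qquad |W_i''|\le C\delta_i\omega_i .
$$

*Proof.* We use the usual center manifold reduction, as in [17]. Put $\hat u=U_i-u_l$ and $\hat\theta=\Theta_i-\theta_l$. Then $V_i=v_l-\hat u/\sigma$, and the integrated profile equations are
$$
\mu\hat u'=R\hat\theta-(\sigma v_l-p_l/\sigma)\hat u+\hat u^2,\qquad
\frac{\kappa}{V_i}\hat\theta'=p_l\hat u-\sigma c_v\hat\theta+\frac\sigma2\hat u^2 .
$$
When $\sigma^2=\gamma p_l/v_l$, the linearization at $0$ has kernel spanned by $(1,k)$ and nonzero trace. For this $\sigma$ the two equations combine to give
$$
\mu\hat u'+\frac{R\kappa}{\sigma c_vV_i}\hat\theta'=\frac{\gamma+1}{2}\hat u^2 .
$$
The parameter-dependent center manifold is a $C^4$ graph over $\hat u$ and contains all nearby equilibria. On it $\hat u'=f(\hat u)$, and the last identity gives $f=(g/\nu)\hat u^2+O(\hat u^3)$ at the sonic speed.

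At the shock speed $f(0)=f(-\delta_i)=0$. Hence $f=(g/\nu+O(\delta_i))\,\hat u(\hat u+\delta_i)$ and $|f'|\le C\delta_i$ on $[-\delta_i,0]$, where the graph has slope $k+O(\delta_i)$. The claims follow. They are uniform over $\mathcal K$ and $|\alpha|\le1$ by compactness. ∎

In particular $\int\omega_i=\delta_i$ and $\omega_i\le C\delta_i^2e^{-c\delta_i|x-\sigma_it-X_i|}$. Define
$$
\dot X_i=g_i\langle\psi\rangle_i,\qquad \langle f\rangle_i=\delta_i^{-1}\int\omega_if\,dx .
$$
While $u$ is bounded, the right side is bounded and Lipschitz in the shifts. So the shifts exist as long as the solution does, and
$$
|\dot X_i|\le C\min\big\{\|W\|_\infty,\ \delta^{1/2}\|W\|,\ \delta_i^{-1/2}\|\omega_i^{1/2}\psi\|\big\}. \tag{2.1}
$$

### 2.2 The bootstrap

Put
$$
\rho=\frac1{t+x^2},\qquad \omega=\sum_i\omega_i,\qquad Z=|W_x|+(\rho+\omega)^{1/2}|W| .
$$
Assume that on $[\tau,T]$
$$
M^{-1}\le v,\theta\le M,\qquad \sup_t\|W\|_{H^1}^2+\iint(Z^2+\psi_{xx}^2+\zeta_{xx}^2)\le M. \tag{B}
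$$

**Proposition 2.2.** *There is $C_0$, independent of $M$, such that if $\varepsilon$ is small in terms of $M$, then (B) holds with $C_0$ in place of $M$.*

We prove this in Sections 3–6. Since $\|W\|_\infty^2\le2\|W\|\|W_x\|$,
$$
\int_\tau^T\|W\|_\infty^4dt\le4M^2,\qquad \int_\tau^Tt^{-1}\|W\|_\infty dt=o(1). \tag{2.2}
$$
Call a time *calm* if $\|W\|_\infty\le d_0$, and *rough* otherwise. The small constant $d_0$ is fixed in Section 4, independently of $M$. At calm times the solution takes values in a fixed compact set. By (2.2), the rough times have measure at most $C_M$.

### 2.3 Estimates for the pattern

Choose $c_0>0$ so that all shock and rarefaction speeds have modulus at least $4c_0$. By (2.1) we may assume $|\dot X_i|\le c_0$. Put
$$
\Omega_1=\{x<-2c_0t\},\qquad\Omega_2=\{|x|\le2c_0t\},\qquad\Omega_3=\{x>2c_0t\}.
$$
Let $\partial_t^0$ denote the time derivative with the shifts frozen. Then $\partial_t^0V=U_x$.

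The contact profile satisfies $(D\hat\vartheta')'=-\xi\hat\vartheta'/2$, where $\xi=x/\sqrt t$ and $c\le D=D(\hat\vartheta)\le C$. So all its derivatives have Gaussian decay in $\xi$, whatever its strength.

For a rarefaction, $w_x=w_0'/(1+tw_0')$ and $w_{xx}=w_0''/(1+tw_0')^3$ along characteristics. Unimodality and $(w_0'')^2\le Cw_0'$ give
$$
0\le w_x\le t^{-1}\mathbf 1_{|x|\le Ct},\qquad \|w_{xx}\|_1\le2t^{-1},\qquad\|w_{xx}\|_\infty\le Ct^{-1/2}.
$$
Also $cw_x\le \partial_xU_i\le|\partial_xW_i|\le Cw_x$.

Outside its own sector, each wave approaches an end state. For shocks we use $\delta_i^{n+1}e^{-c\delta_iy}\le Cy^{-n-1}$, which is uniform in $\delta_i$. Thus on $\Omega_j$, for $j=1,2,3$,
$$
|\partial_x^n(\bar W-W_j)|\le\frac C{(t+|x|)^{n+1}}\quad(n\le2),\qquad|\partial_t^0(\bar W-W_j)|\le\frac C{(t+|x|)^2}. \tag{2.3}
$$
Likewise $\omega_i\le C(t+|x|)^{-2}$ outside $\Omega_i$. In particular $\bar W$ stays in a fixed compact set of states.

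Let $P,S$ be the pressure and entropy of $\bar W$, and let $\bar\mu=\mu(\Theta)$, $\bar\kappa=\kappa(\Theta)$. Put
$$
J=c_v\partial_t^0\Theta+PU_x=\Theta\,\partial_t^0S,
$$
$$
\mathcal R_1=\partial_t^0U+P_x-\Big(\frac{\bar\mu U_x}V\Big)_x,\qquad
\mathcal R_2=J-\Big(\frac{\bar\kappa\Theta_x}V\Big)_x-\frac{\bar\mu U_x^2}V .
$$
For a single wave these quantities are as follows, with $\mathcal R=(\mathcal R_1,\mathcal R_2)$.

* Shock: $\mathcal R=0$ and $J=O(\delta_i\omega_i)$.
* Rarefaction: $\mathcal R=O(|w_{xx}|+w_x^2)$ and $J=0$.
* Contact wave: $\mathcal R=O(t^{-3/2}e^{-cx^2/t})$ and $J=c_p\vartheta_t$.

By (2.3), superposition changes them on $\Omega_j$ by at most $C(t+|x|)^{-2}+Ct^{-1}(|\partial_xW_j|+|\partial_x^2W_j|)$. For $J$ the last term improves to $Ct^{-1}|\partial_xU_j|$. Therefore
$$
\begin{gathered}
|\bar W_x|+|\bar W_t|\le C(\rho^{1/2}+\omega),\qquad |U_x|\le C(t^{-1}+\omega),\\
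-U_x\le\omega+C\rho,\qquad|J|\le C(\rho+\varepsilon\omega),\\
\|\mathcal R\|_1\le Ct^{-1},\qquad\|\mathcal R\|^2+\|(|\bar W_{xx}|-C\omega)_+\|^2\le Ct^{-3/2},
\end{gathered}\tag{2.4}
$$
and
$$
|\bar W_x|\le C\sqrt t\,\rho,\qquad J=c_p\vartheta_t+O(t^{-2}),\qquad\omega\le Ct^{-2}\qquad\text{on }\Omega_2. \tag{2.5}
$$

### 2.4 Perturbation equations

Put
$$
\varpi=p-P,\qquad\Sigma=\frac{\mu u_x}v-\frac{\bar\mu U_x}V,\qquad\Pi=\frac{\kappa\theta_x}v-\frac{\bar\kappa\Theta_x}V,\qquad\Xi=\frac{\mu u_x^2}v-\frac{\bar\mu U_x^2}V .
$$
Then
$$
\begin{gathered}
\phi_t=\psi_x+\sum_i\dot X_iV_i',\qquad
\psi_t+\varpi_x=\Sigma_x-\mathcal R_1+\sum_i\dot X_iU_i',\\
\theta s_t=c_v\theta_t+pu_x=\Pi_x+\Xi+J-\mathcal R_2 .
\end{gathered}\tag{2.6}
$$
By (2.4), $|\bar W_x||W|\le CZ$. So for any smooth function $f$ of the state,
$$
|(f(\bar W+W)-f(\bar W))_x|+|\Sigma|+|\Pi|\le C_MZ,\qquad|\Xi|\le C_M(\psi_x^2+|U_x|Z). \tag{2.7}
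$$

## 3. Local decay around a contact wave of any strength

The goal is $\iint\rho|W|^2\le C$, with $C$ **independent of $M$**.

**Lemma 3.1 (acoustic modes).** $\displaystyle\iint t^{1/8}\rho\,(\psi^2+\varpi^2)\le C_M.$

*Proof.* The pressures satisfy
$$
p_t+\frac{\gamma pu_x}v=\frac{\gamma-1}v\theta s_t,\qquad\partial_t^0P+\frac{\gamma PU_x}V=\frac{\gamma-1}VJ .
$$
By (2.4)–(2.7), on $\Omega_2$ we have
$$
\psi_t+\varpi_x=\Sigma_x+f_1,\qquad\varpi_t+\frac{\gamma p}v\psi_x=\frac{\gamma-1}v\Pi_x+f_2,
$$
where $|f_1|+|f_2|\le C_M(|\mathcal R|+t^{-2}+t^{-1}|W|+Z^2)$.

Let $0\le\chi=\chi(x/t)\le1$ be smooth, supported in $\Omega_2$, and equal to 1 for $|x|\le c_0t$. Put
$$
h=t^{-3/8}\exp\big(\lambda_1\arctan(x/\sqrt t)\big),\qquad\text{so that}\quad h_x=\lambda_1\sqrt t\,\rho h .
$$
By (2.5) we can fix $\lambda_1\ge1$ so that $(h\gamma P/V)_x\ge\sqrt t\,\rho h$ on $\Omega_2$. Now
$$
\begin{aligned}
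\frac d{dt}\int\chi h\psi\varpi={}&\frac12\int(\chi h)_x\varpi^2+\frac12\int\Big(\chi h\frac{\gamma p}v\Big)_x\psi^2+\int(\chi h)_t\psi\varpi\\
&-\int(\chi h\varpi)_x\Sigma-(\gamma-1)\int\Big(\frac{\chi h\psi}v\Big)_x\Pi+\int\chi h(\varpi f_1+\psi f_2).
\end{aligned}
$$
We have $|(\chi h)_t|+|\chi_xh|\le Ct^{-11/8}$ and $|(\chi h)_x|\le Ct^{-3/8}\rho^{1/2}$. So the terms containing $\chi_x$ and the last four integrals are bounded by $C_M(t^{-11/8}+\|Z\|^2)$. Replacing $p/v$ by $P/V$ in the second integral costs at most
$$
C_M\int hZ\psi^2\le C_Mt^{-3/8}\|Z\|^{3/2}\le C_M(t^{-3/2}+\|Z\|^2).
$$
Hence
$$
c\,t^{1/8}\int\chi\rho(\psi^2+\varpi^2)\le\frac d{dt}\int\chi h\psi\varpi+C_M(t^{-11/8}+\|Z\|^2).
$$
Integrate in time. For $|x|\ge c_0t$, use $t^{1/8}\rho\le Ct^{-15/8}$. ∎

**Lemma 3.2 (entropy mode).** *The function $m=\vartheta(s-S)$ satisfies*
$$
m_t=(bm+b_1\varpi)_{xx}+(b_2\varpi+F)_x+b_3\varpi+H+\tilde H. \tag{3.1}
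$$
*Here $c\le b\le C$, $|b_1|\le C$, $|b_2|\le C\rho^{1/2}$ and $|b_3|\le C\rho$. The function $\tilde H$ vanishes on $\Omega_2$, and*
$$
|F|\le C_M(|W|+t^{-1}+\mathbf 1_{\Omega_2^c})Z,\qquad\|H\|_1\le C_M(t^{-1}+\|Z\|^2),\qquad\|\tilde H\|_1\le C_M\delta^{1/2}\|Z\| .
$$

*Proof.* By (2.6),
$$
m_t=\Big(\frac\vartheta\theta\Pi\Big)_x+\Big[\frac\vartheta\theta(\Xi-\mathcal R_2)-\Big(\frac\vartheta\theta\Big)_x\Pi\Big]+\Big[\vartheta_t(s-S)-\frac{\vartheta J\zeta}{\theta\Theta}\Big]+O\Big(\sum_i|\dot X_i|\omega_i\Big).
$$

*The shift term* belongs to $H$ on $\Omega_2$ by (2.5), and to $\tilde H$ elsewhere by (2.1).

*The first bracket.* Using (2.3) on $\Omega_2$ and (2.4) outside it,
$$
|(\vartheta/\theta)_x|+|U_x|\le C_M\big(Z+(t+|x|)^{-1}+\omega\mathbf 1_{\Omega_2^c}\big).
$$
By (2.7) and (2.4), this bracket has the form $H+\tilde H$.

*The second bracket.* Outside $\Omega_2$ it is $O_M((\rho+\omega)|W|)$, which again has the form $H+\tilde H$. On $\Omega_2$, use (2.3), (2.5), $|\vartheta_t|\le C\rho$ and
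$$
s-S=c_p\zeta/\Theta-R\varpi/P+O_M(|W|^2). \tag{3.2}
$$
The terms linear in $\zeta$ cancel. What remains is $-R\vartheta_t\varpi/P+O_M(\rho|W|^2+t^{-2})$, which has the form $b_3\varpi+H$.

*The flux.* Let $\mathcal A'(\theta)=\kappa(\theta)/(R\theta)$. Then
$$
\Pi=p\,(\mathcal A(\theta)-\mathcal A(\Theta))_x+\mathcal A(\Theta)_x\varpi .
$$
On $\Omega_2$, both $p-p_*$ and $\vartheta/\theta-1$ are $O_M(|W|+t^{-1})$. So, up to a term of type $F$,
$$
\frac\vartheta\theta\Pi=p_*(\mathcal A(\theta)-\mathcal A(\Theta))_x+b_2\varpi,\qquad b_2=\mathbf 1_{\Omega_2}\mathcal A(\Theta)_x .
$$
By (3.2),
$$
p_*(\mathcal A(\theta)-\mathcal A(\Theta))=bm+b_1\varpi+q,\qquad b=\frac{p_*\bar\kappa}{Rc_p\vartheta},\quad b_1=\frac{p_*\bar\kappa}{c_pP}.
$$
Here $q$ is a smooth function of $(\bar W,W)$ that vanishes to second order at $W=0$. Thus $|q_x|\le C_M|W|Z$, which is of type $F$. ∎

**Lemma 3.3.** $\displaystyle\iint\rho|W|^2\le C.$

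*Proof.* Define $Y$ by $Y(x,\tau)=\int_0^xm(y,\tau)\,dy$ and
$$
Y_t=(bm+b_1\varpi)_x+b_2\varpi+F+\int_0^x(b_3\varpi+H+\tilde H)\,dy. \tag{3.3}
$$
Then $Y_x=m$ by (3.1). Fix a constant $K\ge1+200\sup b$, assume $\tau\ge K$, and put
$$
\varrho=\frac{2-(1+x^2/t^2)^{-1/4}}{Kt+x^2}.
$$
We have $c\rho\le\varrho\le C\rho$, and differentiation gives
$$
|\varrho_x|\le5\varrho^{3/2},\qquad-\varrho_t\ge\frac K2\varrho^2+c\,t^{-1/2}|x|^{-5/2}\mathbf 1_{\Omega_2^c}. \tag{3.4}
$$
Set
$$
\mathcal Y=\int\varrho Y^2,\qquad\mathcal G=\int(|\varrho_t|Y^2+\varrho m^2).
$$
Hardy's inequality gives $\mathcal Y(\tau)\le8\|m(\tau)\|^2\le C$. Also $Y_t\in L^2(\tau,T;L^2+L^\infty)$, so we may multiply (3.3) by $\varrho Y$ and integrate by parts:
$$
\begin{aligned}
\frac12\mathcal Y'+\int\Big(\frac12|\varrho_t|Y^2+b\varrho m^2\Big)={}&-\int b\varrho_xYm+\int(b_2\varrho Y-b_1\varrho m-b_1\varrho_xY)\varpi\\
&+\int\varrho YF+\int\varrho Y\int_0^x(b_3\varpi+H+\tilde H).
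\end{aligned}
$$
By (3.4) and the choice of $K$, the first term on the right is at most $\frac14\int(b\varrho m^2+|\varrho_t|Y^2)$. This step uses no smallness of the variation of $b$. The second term is at most $C\mathcal G^{1/2}\|\rho^{1/2}\varpi\|$.

For the remaining terms, (3.4) gives
$$
\|\varrho Y\|_\infty^2\le2\|\varrho Y\|\,\|(\varrho Y)_x\|\le Ct^{-1/2}\mathcal G,\qquad\|\varrho Y\|_{L^2(\Omega_2^c)}^2\le Ct^{-1}\mathcal G,
$$
$$
\int_{\Omega_2^c}\varrho|Y|\le C\mathcal G^{1/2}\Big(t^{1/2}\int_{\Omega_2^c}|x|^{-3/2}\Big)^{1/2}\le C\mathcal G^{1/2},\qquad\int\varrho|Y|\le Ct^{-1/4}\mathcal Y^{1/2}.
$$
So the $F$ term is at most $C_Mt^{-1/4}\mathcal G^{1/2}\|Z\|$. Since $\int_0^x\tilde H$ vanishes on $\Omega_2$, the $\tilde H$ term is at most $C_M\delta^{1/2}\mathcal G^{1/2}\|Z\|$. Finally $\|b_3\varpi\|_1\le Ct^{-1/4}\|\rho^{1/2}\varpi\|$. Altogether,
$$
\begin{aligned}
\mathcal Y'+c\,\mathcal G\le{}&C\|\rho^{1/2}\varpi\|^2+C_M(t^{-1/2}+\delta)\|Z\|^2\\
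&+C_M\big(t^{-1/2}\|\rho^{1/2}\varpi\|+t^{-5/4}+t^{-1/4}\|Z\|^2\big)\mathcal Y^{1/2}.
\end{aligned}
$$
Lemma 3.1 gives
$$
\int_\tau^T\|\rho^{1/2}\varpi\|^2dt\le C_M\tau^{-1/8},\qquad\int_\tau^T t^{-1/2}\|\rho^{1/2}\varpi\|\,dt\le C_M\tau^{-1/16}.
$$
Thus the source and the coefficient of $\mathcal Y^{1/2}$ both have time integral $o(1)$. Gronwall's inequality yields $\iint\rho m^2\le C$.

At calm times $|W|^2\le C(m^2+\varpi^2+\psi^2)$, because $(v,\theta)\mapsto(s,p)$ is a diffeomorphism. By Lemma 3.1 these times contribute $C+o(1)$. The rough times contribute at most $C_M/\tau$. ∎

## 4. The relative entropy estimate

Put
$$
\eta=\frac{\psi^2}2+R\Theta\,\Phi\Big(\frac vV\Big)+c_v\Theta\,\Phi\Big(\frac\theta\Theta\Big),\qquad\mathfrak d=\frac{\mu\Theta}{v\theta}\psi_x^2+\frac{\kappa\Theta}{v\theta^2}\zeta_x^2,\qquad Q=\Phi\Big(\frac pP\Big)+\gamma\Phi\Big(\frac vV\Big).
$$

**Lemma 4.1.** $\displaystyle\sup_t\int\eta+\iint(\mathfrak d+\omega|W|^2)\le C.$

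*Proof.* **Step 1: the identity.** Since $\eta=\psi^2/2+c_v\zeta+P\phi-\Theta(s-S)$,
$$
\eta_t=\psi\psi_t-\varpi u_x+\zeta s_t+\phi P_t-(s-S)\Theta_t. \tag{4.1}
$$
Expressing $\partial_t^0P$ and $\partial_t^0\Theta$ through $J$ and $U_x$ gives
$$
-\varpi U_x+\phi\,\partial_t^0P-(s-S)\partial_t^0\Theta=-PU_xQ+J\big[(\gamma-1)\Phi(v/V)-\log(\theta/\Theta)\big]. \tag{4.2}
$$
Inserting (2.6), we obtain
$$
\eta_t+\Big(\psi\varpi-\psi\Sigma-\frac\zeta\theta\Pi\Big)_x+\mathfrak d=-PU_xQ+JQ_1+\mathfrak r-\psi\mathcal R_1-\frac\zeta\theta\mathcal R_2+\sum_i\dot X_i\ell_i, \tag{4.3}
$$
where
$$
Q_1=(\gamma-1)\Phi(v/V)-\Phi(\Theta/\theta),\qquad\mathfrak r=\mathfrak d-\psi_x\Sigma-(\zeta/\theta)_x\Pi+\zeta\Xi/\theta,
$$
$$
\ell_i=\psi U_i'-\phi\,\frac{R\Theta_i'-PV_i'}V+(s-S)\Theta_i' .
$$
Let $B$ denote a constant of type $C$ at calm times and of type $C_M$ at rough times. The terms of $\mathfrak r$ that are quadratic in $(\psi_x,\zeta_x)$ cancel, so
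$$
|\mathfrak r|\le B\big(|\bar W_x||W|\,\mathfrak d^{1/2}+|\bar W_x|^2|W|^2\big). \tag{4.4}
$$

For a constant $\lambda\ge1$ to be fixed, use the weight
$$
a=1+\sum_i\frac\lambda{\sigma_i}\int_{-\infty}^x\omega_i,\qquad |a-1|\le C\lambda\delta\le\tfrac12 .
$$
Multiply (4.3) by $a$ and integrate. Young's inequality gives
$$
a|\mathfrak r|+|a_x(\psi\Sigma+\zeta\Pi/\theta)|\le\tfrac18a\mathfrak d+B(\rho+\lambda^2\delta^2\omega)|W|^2 .
$$
Using (2.4) and $Q\ge0$, we find
$$
\frac d{dt}\int a\eta+\frac78\int a\mathfrak d\le\sum_i\mathcal S_i+B\int(\rho+\lambda^2\varepsilon\omega)|W|^2+\frac Bt\|W\|_\infty, \tag{4.5}
$$
where
$$
\mathcal S_i=\int a\omega_iPQ-\lambda\int\omega_i\Big(\eta-\frac{\psi\varpi}{\sigma_i}\Big)+\dot X_i\int\Big(a\ell_i-\frac{\lambda\omega_i\eta}{\sigma_i}\Big).
$$

**Step 2: one shock at a calm time.** Use the notation of Lemma 2.1, and put
$$
\|f\|_\omega^2=\int\omega_i|f|^2,\qquad W^\perp=(\phi^\perp,\zeta^\perp)=(\phi+\psi/\sigma,\ \zeta-k\psi).
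$$
On $\Omega_i$ the pattern is within $C\varepsilon$ of the left state, and $\int_{\Omega_i^c}\omega_i\le C/t$. We may therefore expand about the left state. Write $\simeq$ for equality up to
$$
\mathcal E=C\|W\|_\omega\|W^\perp\|_\omega+C\lambda(d_0+\varepsilon)\|W\|_\omega^2+C\lambda t^{-1}\|W\|_\infty^2,
$$
where $C$ does not depend on $\lambda$ or $d_0$.

The quadratic part of $PQ$ is $\varpi^2/(2p_l)+\gamma p_l\phi^2/(2v_l^2)$. When $W^\perp=0$ we have $\phi=-\psi/\sigma$ and, to leading order, $\varpi=\sigma\psi$ and $s=S$. Also $(R\Theta_i'-PV_i')/V=(\sigma+O(\varepsilon))U_i'$ on $\Omega_i$. With (2.1), this gives
$$
\int a\omega_iPQ\simeq g\|\psi\|_\omega^2,\qquad\dot X_i\int\Big(a\ell_i-\frac{\lambda\omega_i\eta}\sigma\Big)\simeq-2g\delta_i\langle\psi\rangle_i^2 .
$$
Completing squares, the quadratic part of $\eta-\psi\varpi/\sigma$ is
$$
\frac{p_l}{2v_l}(\phi^\perp)^2+\frac{c_v}{2\theta_l}(\zeta^\perp)^2+\frac12\Big(1-\frac{\gamma p_l}{v_l\sigma^2}\Big)\psi^2 .
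$$
The last coefficient is $O(\delta)$. Hence
$$
\mathcal S_i\le g\|\psi\|_\omega^2-2g\delta_i\langle\psi\rangle_i^2-c\lambda\|W^\perp\|_\omega^2+\mathcal E. \tag{4.6}
$$

Next we use the Poincaré inequality of [13]:
$$
\int_0^1\Big|f-\int_0^1f\Big|^2dy\le\frac12\int_0^1y(1-y)|f'|^2dy .
$$
Take $y=(u_l-U_i)/\delta_i$, so that $y_x=(g/\nu+O(\delta))\,\delta_iy(1-y)$. Apply the inequality to $f|_{\Omega_i}$, extended continuously by a constant. This gives
$$
\int_{\Omega_i}f_x^2\ge(2g/\nu-C\delta)\|f-\langle f\rangle_i\|_\omega^2-Ct^{-1}\|f\|_\infty^2 .
$$
Use it for $f=\psi$ and for $f=\zeta=k\psi+\zeta^\perp$. By the definition of $\nu$,
$$
\int_{\Omega_i}a\mathfrak d\ge2g\big(\|\psi\|_\omega^2-\delta_i\langle\psi\rangle_i^2\big)-\mathcal E .
$$
Together with (4.6),
$$
\mathcal S_i-\frac34\int_{\Omega_i}a\mathfrak d\le-\frac g2\|\psi\|_\omega^2-c\lambda\|W^\perp\|_\omega^2+\mathcal E .
$$
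Now $|W|^2\le C(\psi^2+|W^\perp|^2)$. Fix $\lambda$ large and then $d_0$ small, both independent of $M$. For small $\varepsilon$, the right side is at most $-c\|W\|_\omega^2+Ct^{-1}\|W\|_\infty$.

**Step 3: conclusion.** The sectors are disjoint. So at calm times (4.5) gives
$$
\frac d{dt}\int a\eta+c\int(\mathfrak d+\omega|W|^2)\le C\int\rho|W|^2+Ct^{-1}\|W\|_\infty .
$$
At rough times the same left side is at most $C_M\varepsilon$. This follows directly from (4.5), since $\int\omega=\delta$, $\rho\le1/\tau$ and $|\dot X_i|\le c_0$. The rough times have measure at most $C_M$. Integrating, and using Lemma 3.3 and (2.2), proves the lemma. ∎

## 5. Pointwise bounds

Put
$$
\mathcal D=\int\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)dx,\qquad\mathfrak e=\frac{(\mu-\mu_0)u_x}v .
$$
For $f=f(t)\ge0$, let $[f]$ be the supremum of its integrals over subintervals of $[\tau,T]$ of length at most 1.

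The next lemma does not use (B). About the pattern it uses only that $\bar W$ lies in a fixed compact set and that $\|\bar W_x\|+\|\bar W_t\|\le C$.

**Lemma 5.1.** *For each $E_0$ there is $\varepsilon_1\in(0,1)$ with the following property. Suppose $\mu_0/2\le\mu\le2\mu_0$ and, for $\tau\le t_1\le t\le T$,*
$$
\int\eta\le E_0,\qquad\int_{t_1}^t\mathcal D\le E_0(1+\sqrt{t-t_1})+\varepsilon_1(t-t_1),\qquad\big[\|\mathfrak e\|_{H^1}^2\big]\le\varepsilon_1^2 .
$$
*Then $c\le v,\theta\le C$ and $\|v_x\|+\|u_x\|\le C$, where the constants may depend on $E_0$.*

*Proof.* **Step 1: consequences of the entropy bound.** On every unit interval $I$, Jensen's inequality gives
$$
c\le\int_Iv,\ \int_I\theta\le C,\qquad\int_I\theta/v\ge c,\qquad\int_I|u|\le C .
$$
Choose fixed constants with $0<2\theta_*\le\Theta\le\theta^*/2$. Then $\int_{\theta>\theta^*}\theta\,dx+|\{\theta<\theta_*\}|\le C$.

Write $\bar v=\sup_xv$ and $\bar\theta=\sup_x\theta$. Apply Cauchy–Schwarz to $\int_{\theta>\theta^*}|\theta_x|\theta^{-1/2}$ and to $\int_{\theta_*/2<\theta<\theta_*}|\theta_x|$. For some $c_1>0$ this gives
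$$
\bar\theta\le C+C\bar v\mathcal D,\qquad\text{and}\qquad\bar v\mathcal D\le c_1\ \Longrightarrow\ \inf_x\theta\ge\theta_*/2. \tag{5.1}
$$

**Step 2: upper bound for $v$.** The stress $\mathcal T=\mu u_x/v-p$ satisfies $u_t=\mathcal T_x$ and $\mu_0v_t=(\mathcal T-\mathfrak e)v+R\theta$. Hence
$$
v(x,t)=\Gamma(x;t_1,t)v(x,t_1)+\frac R{\mu_0}\int_{t_1}^t\Gamma(x;t',t)\theta(x,t')\,dt', \tag{5.2}
$$
where $\Gamma(x;t_1,t)=\exp\big(\mu_0^{-1}\int_{t_1}^t(\mathcal T-\mathfrak e)\big)$.

Let $\Gamma_I(t_1,t)=\exp\big(\mu_0^{-1}\int_{t_1}^t\int_I\mathcal T\big)$. For $x\in I$ we have $\mathcal T(x)-\int_I\mathcal T=\partial_t\int_I\big(\int_y^xu\big)dy$. Therefore
$$
|\log(\Gamma/\Gamma_I)|\le C+C\varepsilon_1(t-t_1). \tag{5.3}
$$
Also $\int_I\mathcal T\le C\mathcal D-\frac R2\int_I\theta/v\le C\mathcal D-c$. For small $\varepsilon_1$ it follows that $\Gamma\le Ce^{-c(t-t_1)}$.

By (5.1) and (5.2), $\bar v\le C+Cy$, where $y(t)=\int_\tau^te^{-c(t-t')}\bar v\mathcal D\,dt'$. Thus $y'+cy\le C\mathcal D(1+y)$. For small $\varepsilon_1$,
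$$
y(t)\le C\int_\tau^t\mathcal D(t')\exp\Big(-c(t-t')+C\int_{t'}^t\mathcal D\Big)dt'\le C .
$$
So $v\le C$.

**Step 3: lower bounds.** Decrease $\varepsilon_1$ again. By (5.1) and Chebyshev's inequality there is a fixed $L$ such that, in every time interval of length $L$, we have $\inf_x\theta\ge\theta_*/2$ on a set of measure at least $L/2$.

Let $t-t_1\le L$. Integrate (5.2) over $I$, divide by $\Gamma_I(t_1,t)$, and use (5.3):
$$
\Gamma_I(t_1,t)^{-1}\le C+C\int_{t_1}^t\Gamma_I(t_1,t')^{-1}dt' .
$$
By Gronwall's inequality, $\Gamma\ge c$ on such intervals. Then (5.2) gives $v\ge c$: use its first term if $t\le\tau+L$, and its second term otherwise.

The temperature equation implies
$$
c_v(1/\theta)_t-\big(\kappa(1/\theta)_x/v\big)_x\le R^2/(4\mu v)\le C .
$$
Apply the maximum principle, starting either at $\tau$ or at a time in $[t-L,t]$ when $\inf\theta\ge\theta_*/2$. This gives $\theta\ge c$, and hence $\kappa\ge c$.

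**Step 4: upper bound for $\theta$.** Let $\Lambda=1+\sup_{x,t}\theta$. By (5.1), $[\bar\theta]\le C$. Moreover $\|\varpi\|^2+\int_{\theta>\theta^*}\theta^2\le C\bar\theta$.

Test $\psi_t+\varpi_x+U_t+P_x=(\mu u_x/v)_x$ with $\psi$. Then test the temperature equation with the bounded function $((\theta^*)^{-1/2}-\theta^{-1/2})_+$, and use $[\mathcal D]\le C$ where $\theta\le\theta^*$. These give, in turn,
$$
\big[\|u_x\|^2\big]\le C,\qquad\Big[\int\theta^{-3/2}\theta_x^2\Big]\le C. \tag{5.4}
$$

The function $z=\mu_0v_x/v-\psi$ satisfies $z_t+p(z+\psi)/\mu_0=R\theta_x/v-\mathfrak e_x+U_t$. Thus
$$
\frac d{dt}\|z\|^2+c\int\theta z^2\le C\int\big(\theta_x^2/\theta+\theta\psi^2+\mathfrak e_x^2+U_t^2\big).
$$
The right side has $[\,\cdot\,]\le C\Lambda^{1/2}$, and $\theta\ge c$ provides damping. Hence
$$
\sup_t\|v_x\|^2+\Big[\int\theta v_x^2\Big]\le C\Lambda^{1/2}. \tag{5.5}
$$

We use the following elementary fact twice. If $y,f\ge0$ and $y(t)\le y(t_1)+\int_{t_1}^tf$ whenever $t_1\le t$, then $\sup y\le y(\tau)+[y]+[f]$.

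Test $u_t+p_x=(\mu_0u_x/v+\mathfrak e)_x$ with $-u_{xx}$:
$$
\frac d{dt}\|u_x\|^2+c\|u_{xx}\|^2\le C\big(\|v_x\|^4\|u_x\|^2+\|\theta_x\|^2+\|\theta v_x\|^2+\|\mathfrak e_x\|^2\big).
$$
By (5.4) and (5.5), the right side has $[\,\cdot\,]\le C\Lambda^{3/2}$. Therefore
$$
\sup_t\|u_x\|^2+\big[\|u_{xx}\|^2\big]\le C\Lambda^{3/2},\qquad\big[\|u_x\|_\infty^2\big]\le C\Lambda^{3/4}.
$$
Finally, the maximum principle gives
$$
\bar\theta(t)\le\bar\theta(t_1)+C\int_{t_1}^t\big(\|u_x\|_\infty^2+\bar\theta\|u_x\|_\infty\big).
$$
Since $[\bar\theta^2]\le C\Lambda$, we obtain $\Lambda\le C+C\Lambda^{3/4}+C\Lambda^{7/8}$. So $\Lambda\le C$, and the lemma follows. ∎

Under (B) we have $\mathcal D\le C\int\mathfrak d+C_M\|\bar W_x\|^2$, where $\|\bar W_x\|^2\le C(\tau^{-1/2}+\delta^3)$. We also have
$$
|\mu-\mu_0|+|\mu'(\theta)|\le C_M|\alpha|,\qquad\big[\|\mathfrak e\|_{H^1}^2\big]\le C_M\alpha^2 .
$$
By Lemma 4.1, for small $\varepsilon$ Lemma 5.1 applies with $E_0$ independent of $M$. With Lemma 3.3, we now have $c\le v,\theta\le C$ and
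$$
\sup_t\|(W,\phi_x,\psi_x)\|^2+\iint\big(\psi_x^2+\zeta_x^2+(\rho+\omega)|W|^2\big)\le C. \tag{5.6}
$$

## 6. Proof of Theorem 1

From now on $|W|\le C$, and (2.7) holds with $C$ in place of $C_M$. Call a function $f$ *controlled* if $\iint f^2\le C$. By (2.1), (2.4) and (5.6), the following are controlled:
$$
\psi_x,\quad\zeta_x,\quad(|\bar W_x|+|\bar W_t|+|\bar W_{xx}|)|W|,\quad\mathcal R,\quad\dot X_i\omega_i .
$$
We use (B) once more, to obtain
$$
\iint|\bar W_x|^2Z^2+\iint\big|\big((\mu-\mu_0)\psi_x/v\big)_x\big|^2=o(1). \tag{6.1}
$$

**The volume gradient.** By (2.6),
$$
\psi_t=\frac{\mu_0}v\psi_{xx}-\frac{\mu_0}{v^2}\psi_x\phi_x+\frac pv\phi_x+f_3, \tag{6.2}
$$
with $f_3$ controlled. The function $n=\mu_0\phi_x/v$ satisfies
$$
n_t=\Big(\frac{\mu_0\psi_x}v\Big)_x+\frac{\mu_0}{v^2}(\psi_xV_x-\phi_xU_x)+\frac{\mu_0}v\sum_i\dot X_iV_i''. \tag{6.3}
$$
Hence $n_t+pn/\mu_0=\psi_t+f_4$, with $f_4$ controlled. Multiplying by $n$ gives
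$$
\frac d{dt}\int\Big(\frac{n^2}2-n\psi\Big)+\int\frac p{\mu_0}n^2=-\int\psi n_t+\int nf_4 .
$$
By (6.3) and (2.1),
$$
-\int\psi n_t\le\frac14\int\frac p{\mu_0}n^2+C\int\big(\psi_x^2+(\rho+\omega)\psi^2\big).
$$
So $\phi_x$ is controlled, and therefore so is $Z$.

**The velocity.** By (5.6), $\|\psi_x\phi_x\|^2+\|\psi_x^2\|^2\le C\|\psi_x\|\|\psi_{xx}\|$. Testing (6.2) with $-\psi_{xx}$ shows that $\psi_{xx}$ is controlled. Then $\psi_x^2$ and $\psi_t$ are controlled too.

**The temperature.** Put $\xi=\int_\Theta^\theta\kappa$, so that $|\xi_x|\le CZ$. We have
$$
\Pi=\frac{\xi_x}v+\Big(\frac1v-\frac1V\Big)\bar\kappa\Theta_x,\qquad\xi_t=\kappa\zeta_t+(\kappa-\bar\kappa)\Theta_t .
$$
By (2.6),
$$
\frac{c_v}\kappa\xi_t=\frac{\xi_{xx}}v-\frac{\xi_x\phi_x}{v^2}+f_5,
$$
with $f_5$ controlled. Test with $-\kappa\xi_{xx}$ and use $\|\xi_x\phi_x\|^2\le C\|\xi_x\|\|\xi_{xx}\|$. This gives $\sup\|\xi_x\|^2+\iint\xi_{xx}^2\le C$.

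Consequently $\sup\|\zeta_x\|\le C$, and $\zeta_t$ is controlled. Since
$$
\kappa\zeta_{xx}=\xi_{xx}+O(\zeta_x^2+Z+|W||\Theta_{xx}|),\qquad\|\zeta_x^2\|^2\le C\|\zeta_x\|\|\zeta_{xx}\|,
$$
$\zeta_{xx}$ is controlled as well. This proves Proposition 2.2.

**Global existence and convergence.** We use the standard local theory, as in [1]: a unique strong solution exists for a time that depends only on the $H^1$ size of the perturbation and on the lower bounds of $v$ and $\theta$.

Enlarge $C_0$ to dominate the initial bounds, take $M=2C_0$, and then fix $\varepsilon_0$. Proposition 2.2 and continuity in $T$ give a global solution satisfying (B) with constant $C_0$.

The function $\|W_x\|^2$ is integrable in time. So is its derivative $2\int(\phi_x\phi_{xt}-\psi_{xx}\psi_t-\zeta_{xx}\zeta_t)$, because every factor is controlled. Hence $\|W_x\|\to0$ and $\|W\|_\infty\to0$. By (2.1), $\dot X_i\to0$. ∎

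**Proof of Corollary 2.** Fix $\tau_0=2/\varepsilon_0$, where $\varepsilon_0\le1$ corresponds to the bound $N+1$. With zero shifts, $\|\bar W(\tau_0)-\bar W(1)\|_{H^1}$ is at most $C(\tau_0)$ times the total strength. If that strength is small, Theorem 1 applies to the same datum placed at time $\tau_0$. Translating time back changes the contact and rarefaction waves by a quantity tending uniformly to zero. For shocks, it adds a constant to the shifts. ∎

## 7. Proof of Theorem 3

Place the datum at a time $\tau\ge2$ that is large in terms of the gas and the end states only. For $t\ge\tau$ the two rarefactions vary on disjoint sets. So $\bar W$ solves the Euler equations exactly, $J=0$, and
$$
|\bar W_x|+|\bar W_t|\le CU_x\le C/t,\qquad\|\bar W_x\|^2+\|\bar W_{xx}\|_1\le C/t .
$$
We work on the maximal interval of existence and do not assume (B). Put
$$
E=\int\eta,\qquad G=\int PU_xQ\ge0,\qquad y=u_x-\frac\theta\Theta U_x,\qquad r=\log\frac\theta\Theta .
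$$
By (4.1) and (4.2), $E'+G+\mathcal I=0$, where
$$
\mathcal I=\int\frac\Theta{v\theta}(\mu u_xy+\kappa\theta_xr_x)=\int\Big(\frac{\mu\Theta}{v\theta}y^2+\frac{\kappa\Theta}vr_x^2+\frac\mu vU_xy+\frac\kappa v\Theta_xr_x\Big). \tag{7.1}
$$

**Logarithmic growth.** The assumption on $\kappa$ gives $(\mu\theta+\kappa)/v\le Cp\le C(1+Q)$. Young's inequality in the first form of (7.1) then yields $\mathcal I\ge c_2\mathcal D-C(1+G)/t$. These constants do not depend on the datum. For large $\tau$,
$$
E'+\tfrac12G+c_2\mathcal D\le C_1/t. \tag{7.2}
$$
Hence $E\le C\log t$. From here on, constants may depend on the datum.

**Boundedness.** If $c_2\mathcal D\ge C_1/t$, then $E'\le0$. Consider a time at which $c_2\mathcal D<C_1/t$.

The function $\hat\zeta=\min(|\zeta|,\theta_*)$ satisfies $(1+v)\hat\zeta^2\le C\eta$. Therefore
$$
\|\hat\zeta\|_\infty^2\le2\int_{|\zeta|<\theta_*}\hat\zeta\,(|\theta_x|+|\Theta_x|)\le CE^{1/2}(\mathcal D^{1/2}+t^{-1/2})\le C(E/t)^{1/2}.
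$$
For large $t$ this forces $|\zeta|<\theta_*$, so $c\le\theta\le C$ at this time. The same argument for $\min(|\psi|,1)$ then gives
$$
\|(\psi,\zeta)\|_\infty\le C(E/t)^{1/4}.
$$

When $c\le\theta\le C$ we have $(\phi^2+\zeta^2)/v\le CQ$. Indeed, $Q$ is comparable to $\phi^2+\zeta^2$ on compact sets, grows like $v$ as $v\to\infty$, and grows like $1/v$ as $v\to0$.

In the last two terms of (7.1), replace $\mu/v$ and $\kappa/v$ by $\mu/V$ and $\bar\kappa/V$. After absorption into the two squares, the cost is at most
$$
C\int U_x^2\,\frac{\phi^2+\zeta^2}v\le\frac{CG}t .
$$
Since $y=\psi_x-\zeta U_x/\Theta$, integration by parts bounds the resulting terms by $Ct^{-1}\|(\psi,\zeta)\|_\infty$.

Thus in both cases $E'\le Ct^{-5/4}(\log t)^{1/4}$ for large $t$. So $E\le C$.

**Conclusion.** By (7.2),
$$
\int_{t_1}^t\mathcal D\le C+C\log(t/t_1)\le C(1+\sqrt{t-t_1}).
$$
Lemma 5.1 applies with $\mathfrak e=0$. It gives $c\le v,\theta\le C$ and $\|(v_x,u_x)\|\le C$. Now (4.3) and (4.4) give
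$$
E'+\frac12\int\mathfrak d\le Ct^{-2}+Ct^{-1}\|(\psi,\zeta)\|_\infty\le\frac14\int\mathfrak d+Ct^{-4/3}.
$$
So (5.6) holds with $\omega=0$ and with $\rho$ replaced by $t^{-2}$.

Section 6 applies with the same replacement. The only change is that the left side of (6.1) is now bounded by $C\int t^{-2}\|Z\|^2dt\le C$, directly from (5.6). Hence the $H^1$ norm stays bounded, the solution is global, and $\|W\|_\infty\to0$. Finally, $\bar W$ differs by $O(1/t)$ from any fixed time translate of the centered fan. ∎
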